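\documentclass[11pt,twoside]{article}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}{\par\noindent{\it Proof.}\ }{\hfill$\Box$\par\bigskip}

\def\F{\mathbb{F}}
\def\Ex{\mathbb{E}}
\def\Gr{{\mathbf G}}
\def\Ent{{\mathbf H}}
\def\Inf{{\mathbf I}}
\def\KL{{\rm KL}}
\def\FF{\widehat}
\def\d{\delta}
\def\o{\omega}
\def\la{\lambda}
\def\eps{\varepsilon}
\def\D{\Delta}
\def\G{\Gamma}
\def\B{{\mathcal B}}
\def\M{{\mathcal M}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\codim{{\rm codim}}
\def\supp{\mathsf{supp}\,}

\title{On sets with small doubling and small Fourier coefficients}
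\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it \small
Suppose that a set $A$ has density $\d$ in a finite abelian group, $|A-A|=K|A|$, and all non--principal Fourier coefficients of $A$ are at most $|A|\sqrt{M/K}$.
Shkredov showed that if $100K^2\d\le 1$, then $A$ has density $\gg 1/M$ on a translate of a Bohr set of dimension $O(M^2(\log (K/\d)+\log^2 M))$.
We remove the factor $M^2$, at the price of a double logarithm in the second summand. For bounded $M$ our Bohr set has size $\gg |A|/K$, which is best possible.
We also obtain a result of this kind whenever $A-A$ misses a positive proportion of the group.
}

\section{Introduction}

For a subset $A$ of a finite abelian group $\Gr$ and a character $\chi \in \FF{\Gr}$ put $\FF{A}(\chi) = \sum_{a\in A} \overline{\chi(a)}$, and let
\[
    \M(A) = \max_{\chi \neq \chi_0} |\FF{A}(\chi)| \,,
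\]
where $\chi_0$ is the principal character.
Write $|A|=\d|\Gr|$ and $|A-A|=K|A|$, so that $K\d$ is the density of the difference set.
One always has
\begin{equation}\label{f:lower}
    \M^2(A) \ge (1-K\d) \cdot \frac{|A|^2}{K} \,,
\end{equation}
see Lemma \ref{l:variance} below.
More is true for sparse sets. Lev and Shkredov \cite{LS} gained a constant factor in \eqref{f:lower} when $\d \ll K^{-3}$, and by a result of Green and Ruzsa \cite{GR} the quantity $\M(A)$ is close to $|A|$ once $\d$ is small enough in terms of $K$.
The sets for which \eqref{f:lower} is nearly attained were studied by Shkredov \cite[Theorem 1]{Sh}.

\begin{theorem}[Shkredov]\label{t:Sh}
    Suppose that $100K^2\d \le 1$ and $\M^2(A) \le M|A|^2/K$, where $1\le M\le K$.
    Then every $B\subseteq A$ with $|B|\gg |A|$ has density $\gg 1/M$ on a translate of a regular Bohr set $\B_*$ such that
\[
    d:=\dim(\B_*) \ll M^2 \left( \log(\d^{-1}K) + \log^2 M \right) ,
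    \qquad
    |\B_*| \gg |\Gr| \exp(-O(d \log (Md))) \,.
\]
\end{theorem}

We improve the dimension, the size and the range of parameters in this theorem, and we find the right constant in the density. For $x\ge 1$ put
\[
    L(x) = \log^2 (2x) \cdot \log\log (16x) \,.
\]

\begin{theorem}\label{t:main}
    Let $\Gr$ be a finite abelian group, $A\subseteq \Gr$, $|A|=\d|\Gr|$, $|A-A|=K|A|$, and let $M\ge 1$, $\eps \in (0,1/2]$. Suppose that
\begin{equation}\label{cond:main}
    K\d \le 1-\eps \,,
\end{equation}
    and let $k$ be a positive integer with $K^{1+1/k} \d \le 1$.
    Then either $\M^2(A) > M|A|^2/K$, or for every $B\subseteq A$, $|B|=\o|A|>0$, there are a regular Bohr set $\B_*$ and $z\in \Gr$ such that
\begin{equation}\label{f:main_density}
    |B\cap (\B_*+z)| \ge (1-2\eps)(1-K\d) \cdot \frac{\o |\B_*|}{M} \,,
\end{equation}
    and
\begin{equation}\label{f:main_dim}
    \dim(\B_*) \ll_\eps \log (\d^{-1}K^k) + L(M/\o) \,,
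\end{equation}
    as well as
\begin{equation}\label{f:main_size}
    |\B_*| \ge \frac{|A|}{K^{1+(1/2+\eps)(k-1)}} \cdot \exp(-O_\eps (L(M/\o))) \,.
\end{equation}
\end{theorem}

We compare the two theorems for fixed $\eps$ and $\o$.

First, if $K^2\d\le 1$, which covers the range of Theorem \ref{t:Sh}, then we may take $k=1$ and get
\begin{equation}\label{f:k=1}
    \dim(\B_*) \ll \log(\d^{-1}K) + L(M) \,, \qquad |\B_*| \ge \frac{|A|}{K} \exp(-O(L(M))) \,.
\end{equation}
So the dimension has the optimal order $\log(1/\d)$ not only for bounded $M$, but whenever $\log M \le (\log (1/\d))^{1/2-c}$ with $c>0$ fixed.
For bounded $M$ the size $\d^{O(\log\log(1/\d))}|\Gr|$ given by Theorem \ref{t:Sh} is replaced by $\Omega(|A|/K)$, which is exact up to a constant (Example \ref{e:H+L}).

Secondly, under \eqref{cond:main} there is always an admissible $k\le 1+\eps^{-1}\log K$. Thus the only restriction is that $A-A$ does not fill almost all of $\Gr$.
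Such a restriction is needed: a random subset of $\F_2^n$ of fixed density $\d$ has $K\d=1$ and $\M(A)=o(|A|)$, but its density on each coset of bounded codimension is $\d+o(1)$.
The dimension bound in \eqref{f:k=1} persists in the whole range $K^{1+c}\d\le 1$, for any fixed $c>0$.

Thirdly, the density \eqref{f:main_density} is asymptotically sharp (Example \ref{e:Gold}). We deduce it from a stronger statement, which concerns almost all of $A$ rather than a single translate, see Corollary \ref{c:H+L} and Proposition \ref{p:Bohr}.
For that statement the exponent $(k+1)/2$, approached in \eqref{f:main_size} as $\eps \to 0$, is sharp for $k=2$ as well.
We have not been able to prove $\dim(\B_*)\ll \log(1/\d)$ for all $M$ and all $K\d\le 1/2$ simultaneously, see Problem \ref{pr}.

The closest general results come from the almost periodicity method of Croot and Sisask \cite{CS} and Sanders \cite{Sanders}, recently sharpened by Fei \cite{Fei} and by Hosseini, Kelley and Lovett \cite{HKL}.
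In $\F_2^n$, for instance, the last two papers together with Lemma \ref{l:variance} give density $\gg 1/M$ on a coset of codimension $O(\log^3(2/\d))$.
Even for $M=K$, when the Fourier condition is empty, our bound is $O(\log(1/\d)+L(K))$.

The proof begins with multiple intersections of shifts of $A$ and the Katz--Koester inclusion, as in \cite{KK}, \cite{SS}, \cite{Sh}.
We then replace $A$ by a smoother measure maximizing an entropy functional, and show that samples from a random shift of this measure reveal very little about the shift.
Several known ideas are used here.
Optimization of entropy functionals is the method of \cite{GGMT} and \cite{Raghavan}, and a different regularized measure and its square root appear in \cite{HKL}.
Resampling the shift is the Croot--Sisask argument in the form given in \cite{Fei}.
The telescoping of mutual information goes back to \cite{Montanari} and \cite{RT}, and random sampling of characters was applied to almost periodicity in \cite{CLS}.

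The following version of the basic example of \cite{Sh} explains the quantity $|A|/K$.

\begin{example}\label{e:H+L} ($H+\Lambda$ sets).
    Let $q$ be a power of two, $\Lambda = \{(x,x^3,x^5,x^7) : x\in \F_q\}$, $H_0=\F_2^n$, and $A=\Lambda\times H_0 \subseteq \F_q^4 \times H_0$.
    The sum of two distinct elements of $\Lambda$ determines the pair. Hence $(q-1)/2 \le K\le q/2$, while $\d=q^{-3}$.
    Weil's bound \cite[Theorem 5.38]{LN} gives $\M(\Lambda)\le 6\sqrt q$, so one can take $M=18$.
    Suppose that $A$ has density at least $c$ on a coset of a subspace $H$, and let $C$ be the projection of this coset to $\F_q^4$.
    Then $c|C| \le |\Lambda\cap C| \le 2|C|^{1/2}$, and therefore
\[
    |H|\le |C||H_0| \le 2c^{-2}|A|/K \,.
\]
    In this group a Bohr set of dimension $d$ is a subspace of codimension at most $d$. So both bounds in \eqref{f:k=1} are attained up to constants.
\end{example}

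\section{Definitions and notation}

Put $N=|\Gr|$. We identify a set with its characteristic function, and $X^c$ is the complement of $X$. For functions on $\Gr$ we write $\FF{f}(\chi) = \sum_x f(x)\overline{\chi(x)}$,
\[
    (f*g)(x) = \sum_y f(y)g(x-y) \,, \qquad (f\circ g)(x) = \sum_y f(y)g(y+x) \,.
\]
Norms are taken with respect to the counting measure, so Parseval's identity reads $\|f\|_2^2 = N^{-1}\sum_\chi |\FF{f}(\chi)|^2$.
A {\it measure} is a non--negative function with sum one, and $\mu_X = X/|X|$ is the uniform measure on $X$.
Convolution with a measure does not increase any of the norms $\|\cdot\|_p$.

We denote the Shannon entropy of a measure or of a random variable by $\Ent$, and put $\KL(p\|p') = \sum_x p(x)\log (p(x)/p'(x))$.
The mutual information $\Inf(X;Y) = \Ent(X)-\Ent(X|Y)$ equals $\KL(p\|p')$, where $p$ is the law of $(X,Y)$ and $p'$ is the product of its marginals.
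We use the chain rule, the data processing inequality (see \cite{CT}) and the bounds
\begin{equation}\label{f:Pinsker}
    2\,|p(\mathcal{E})-p'(\mathcal{E})|^2 \le \KL(p\|p') \,, \qquad \|\sqrt{p}-\sqrt{p'}\|_2^2 \le \KL(p\|p') \,,
\end{equation}
where $\mathcal{E}$ is any event. The first is Pinsker's inequality, and the second follows from $\log u \le 2(\sqrt u-1)$.

Logarithms are natural. The constants in $\ll_\eps$ and $O_\eps$ depend on $\eps$ only.

\section{The model case}
\label{sec:model}

The two lemmas and the proposition of this section hold in any finite abelian group. For $\Gr=\F_2^n$ they produce a subspace at once, and the extra step needed for Bohr sets is postponed to Section \ref{sec:general}.

From now on $\eps\in(0,1/2]$, $A\subseteq \Gr$, $|A|=\d N>0$, $D=A-A$, $|D|=K|A|$, and we assume that
\begin{equation}\label{cond:standing}
    \tau := K\d \le 1-\eps \,, \qquad \M^2(A) \le \frac{M|A|^2}{K} \,, \qquad K\tau^k \le 1 \,,
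\end{equation}
where $M>0$ and $k$ is a positive integer. The last condition is the same as $K^{1+1/k}\d\le 1$. We put
\[
    M_* = \frac{M}{1-\tau} \,.
\]
The Fourier coefficients of $A$ enter only through the next lemma.

\begin{lemma}\label{l:variance}
    For every measure $\kappa$ on $\Gr$ one has
\begin{equation}\label{f:variance}
    \sum_x \big( (D*\mu_A*\kappa)(x) - \tau \big)^2 \le (1-\tau)^2 M_* |A| \,.
\end{equation}
    Further, $M_*\ge 1$ and
\begin{equation}\label{f:energy}
    \|\mu_A\circ\mu_A\|_2^2 \le \frac{2M_*}{K|A|} \,.
\end{equation}
\end{lemma}
\begin{proof}
    By Parseval's identity the sum in \eqref{f:variance} is at most
\[
    \frac{M}{KN} \sum_{\chi\neq\chi_0} |\FF{D}(\chi)|^2 = \frac{M}{K} (1-\tau)|D| = (1-\tau)^2M_*|A| \,.
\]
    Since $D*\mu_A=1$ on $A$, the choice of the point mass at zero for $\kappa$ shows that $M_*\ge 1$.
    Finally, $\|\mu_A\circ\mu_A\|_2^2 = N^{-1}\sum_\chi |\FF{\mu}_A(\chi)|^4 \le (\tau+M)/(K|A|)$.
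\end{proof}

Next we find a large set whose sum with $A$ is controlled by $M_*$ rather than by $K$.

\begin{lemma}\label{l:S}
    There is a set $S\subseteq \Gr$ with
\[
    |A+S| \le 4M_*|A| \qquad \mbox{and} \qquad |S| \ge 4^{-k}K^{-(k+1)/2}|A| \,.
\]
\end{lemma}
\begin{proof}
    Let $Z$ be uniform on $\Gr$, let $X_1,X_2,\dots$ be uniform on $A$, all independent, and put
\[
    Y_i = Z+X_i \,, \qquad S_j = (Y_1-A)\cap\dots\cap(Y_j-A) \,.
\]
    Then $A+S_j \subseteq \bigcap_{i\le j}(Y_i+D)$, and so $\Ex|A+S_j| \le \sum_x f(x)^j$, where $f=D*\mu_A$.
    We have the identity
\[
    u^j = \tau^j + j\tau^{j-1}(u-\tau) + (u-\tau)^2 p(u) \,, \qquad p(u) = \sum_{i=0}^{j-2} (i+1)\tau^i u^{j-2-i} \,,
\]
    and $p(u)\le p(1) \le (1-\tau)^{-2}$ for $u\in[0,1]$.
    Substitute $u=f(x)$ and sum over $x$. The linear term disappears, and \eqref{f:variance} gives
\begin{equation}\label{f:A+S_j}
    \Ex|A+S_j| \le (K\tau^{j-1}+M_*)|A| \,.
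\end{equation}
    Given $Y_1,\dots,Y_j$, the variable $Z$ is uniform on $S_j$. Hence $Y_{j+1}$ takes each value $y\in A+S_j$ with conditional probability $|S_j\cap(y-A)|/(|S_j||A|)$, and
\begin{equation}\label{f:ratio}
    \Ex \frac{|S_j|}{|S_{j+1}|} = \frac{\Ex|A+S_j|}{|A|} \,.
\end{equation}
    Let $l$ be the least non--negative integer with $K\tau^l\le M_*$, so $l\le k$. If $l=0$, take $S=-A$.
    Otherwise, by \eqref{f:A+S_j} and \eqref{f:ratio}, the random variable
\[
    \frac{|A+S_{l+1}|}{2M_*|A|} + \frac1l \sum_{j=1}^l \frac{|S_j|}{2K\tau^{j-1}|S_{j+1}|}
\]
    has mean at most $2$. Fix an outcome at which it is at most $2$, and put $S=S_{l+1}$. Then $|A+S|\le 4M_*|A|$.
    Since $|S_1|=|A|$ and $\tau\le K^{-1/k}$, the inequality of arithmetic and geometric means yields
\[
    \frac{|A|}{|S|} \le \prod_{j=1}^l 4K\tau^{j-1} \le \prod_{j=1}^k 4K^{1-(j-1)/k} = 4^kK^{(k+1)/2} \,.
\]
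\end{proof}

The following proposition is the heart of the argument.

\begin{proposition}\label{p:main}
    Let $B\subseteq A$, $|B|=\o|A|>0$, and $\eta=\eps^2/1000$. There are sets $U,T\subseteq\Gr$ and a measure $w$ on $\FF{\Gr}$ such that
\begin{equation}\label{f:UT}
    |U| \le (1+\eps)M_*|A| \,, \qquad |T| \ge \frac{|A| \exp(-O_\eps(L(M_*/\o)))}{K^{1+(1/2+\eps)(k-1)}} \,,
\end{equation}
\begin{equation}\label{f:T_chi}
    |\chi(t)-1| \le 4\eta \qquad \mbox{for all } t\in T,\ \chi\in\supp w \,,
\end{equation}
    and every $t\in\Gr$ with $\sum_\chi w(\chi)|\chi(t)-1|^2 \le \eta/2$ satisfies
\begin{equation}\label{f:cover}
    |(A+t)\setminus U| \le \eps|A| \,, \qquad |(B+t)\setminus U| \le \eps|B| \,.
\end{equation}
\end{proposition}
\begin{proof}
    We may assume that $k$ is the least positive integer with $K\tau^k\le 1$, so that $k\le 1+\eps^{-1}\log K$.
    Take $S$ from Lemma \ref{l:S} and put
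\[
    R=\frac{M_*}{\o} \,, \quad \theta = \log \big(4^kK^{(k-1)/2}\big) \,, \quad Q = \frac{R\theta}{\eta} \,, \quad \ell = 100\log Q \,, \quad \la = \frac{\ell}{\eta^2} \,.
\]
    Thus $|S|\ge e^{-\theta}|A|/K$. Note that $R,\theta\ge 1$, $Q \ge 4000R$ and $10^7\le \eta^{-2} \le \la \le Q^3$.

\medskip
    {\it Step 1. An extremal function.}
    Put $\alpha=(\mu_A+\mu_B)/2$. Let $\mathcal{C}$ be the set of all functions $\nu$ such that $0\le \nu\le \alpha*\kappa$ for some measure $\kappa$.
    This set is compact and is closed under convolution with measures.
    Since $\alpha\le A/|B|$, every $\nu\in\mathcal{C}$ satisfies $\|\nu\|_1\le 1$, $\|\nu\|_\infty\le 1/|B|$ and
\begin{equation}\label{f:max_S}
    \sum_y \max_{z\in S} \nu(y-z) \le \frac{|A+S|}{|B|} \le 4R \,.
\end{equation}
    For $0\le u\le 1/|B|$ let $\phi_0(u) = u\log (1/(|B|u))$ and $\phi(u) = \min\{\ell u,\phi_0(u)\}$, where $\phi_0(0)=0$. Then
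\begin{equation}\label{f:phi}
    0\le \phi(u)\le \ell u \,, \qquad \phi_0(u) - \frac{Q^{-100}}{|B|} \le \phi(u) \le \phi_0(u) \,,
\end{equation}
    because $\phi_0(u)-\ell u = u\log(a/u)\le a$ for $a=Q^{-100}/|B|$. Define
\[
    b(\nu) = \sum_{x-y\notin D} \nu(x)\nu(y) \,, \qquad
    \Phi(\nu) = \sum_x \phi(\nu(x)) - \la b(\nu) - \la\eta\,(1-\|\nu\|_1) \,.
\]
    Let $\nu$ maximize $\Phi$ on $\mathcal{C}$, and fix $\kappa$ with $\nu\le\alpha*\kappa$.
    As $b(\alpha)=0$, we have $\Phi(\nu)\ge\Phi(\alpha)\ge 0$. Hence $\la\eta(1-\|\nu\|_1)\le\ell$, that is, $\|\nu\|_1\ge 1-\eta$.

    Let $x\in\supp\nu$. Since $D=-D$ and $0\in D$, replacing $\nu(x)$ by zero increases $\Phi$ by at least
\[
    \nu(x) \big( 2\la (D^c*\nu)(x) - \ell - \la\eta \big) \,.
\]
    By maximality $(D^c*\nu)(x)\le\eta$. Therefore
\[
    (D^c*\mu_A*\kappa)(x) \le 2(D^c*\alpha*\kappa)(x) \le 2\big( \eta + 1-\|\nu\|_1 \big) \le 4\eta \,.
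\]
    So $(D*\mu_A*\kappa)(x)-\tau \ge (1-\tau)(1-4\eta/\eps)$ on the support of $\nu$, and \eqref{f:variance} implies
\begin{equation}\label{f:supp}
    |\supp\nu| \le (1-4\eta/\eps)^{-2}M_*|A| \le 2M_*|A| = 2R|B| \,.
\end{equation}

    Let $\nu'$ be obtained from $\nu$ by deleting all values less than $Q^{-50}/|B|$.
    By \eqref{f:supp} the deleted mass is at most $Q^{-49}$. Consequently $m:=\|\nu'\|_1\ge 1-2\eta$ and
\[
    \Phi(\nu') \ge \Phi(\nu) - (\ell+\la\eta)Q^{-49} \ge \Phi(\nu)-Q^{-46} \,.
\]
    Put $\mu=\nu'/m$, and let $\pi$ be any measure supported on $S$.
    By \eqref{f:max_S} the support of $\nu'*\pi$ has at most $4RQ^{50}|B|$ elements, so \eqref{f:phi} gives
\[
    \sum_x \phi((\nu'*\pi)(x)) - \sum_x \phi(\nu'(x)) \ge m\big(\Ent(\mu*\pi)-\Ent(\mu)\big) - Q^{-49} \,.
\]
    On the other hand, $\Phi(\nu'*\pi)\le\Phi(\nu)\le\Phi(\nu')+Q^{-46}$. It follows that
\begin{equation}\label{f:key}
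    \Ent(\mu*\pi)-\Ent(\mu) \le \la\,|b(\mu*\pi)-b(\mu)| + Q^{-45}
\end{equation}
    for all measures $\pi$ on $S$.

\medskip
    {\it Step 2. Samples from a random shift of $\mu$.}
    Now let $Z$ be uniform on $S$, let $X_1,X_2,\dots$ have law $\mu$, all independent, and put $Y_i=Z+X_i$, $W_j=(Y_1,\dots,Y_j)$.
    Denote by $\pi_j$ the conditional law of $Z$ given $W_j$. For $j\ge 0$ set
\[
    \D_j = \Inf(Z;Y_{j+1}|W_j) = \Ent(Y_{j+1}|W_j)-\Ent(\mu) = \Ex\,\Ent(\mu*\pi_j)-\Ent(\mu) \,.
\]
    The variables $Y_{j+1}$ and $Y_{j+2}$ have the same conditional law given $W_j$, and so
\[
    \D_j-\D_{j+1} = \Inf(Y_{j+1};Y_{j+2}|W_j) \ge 0 \,.
\]
    Fix a value of $W_j$ and consider the event $Y_{j+1}-Y_{j+2}\notin D$.
    Its probability is $b(\mu)$, because $Z$ cancels in the difference. With respect to the product of the two marginals its probability is $b(\mu*\pi_j)$.
    We apply Pinsker's inequality and \eqref{f:key} with $\pi=\pi_j$, and then average over $W_j$, using the concavity of the square root. This gives
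\begin{equation}\label{f:recurrence}
    \D_j \le \la\sqrt{(\D_j-\D_{j+1})/2} + Q^{-45} \,.
\end{equation}
    We claim that
\begin{equation}\label{f:decay}
    \D_j \le \frac{2\la^2}{j+1} \qquad \mbox{for } 0\le j\le Q^{45} \,.
\end{equation}
    This is clear if $\D_j\le 2Q^{-45}$. Otherwise \eqref{f:recurrence} and monotonicity show that $\D_i^2\le 2\la^2(\D_i-\D_{i+1})$ for all $i\le j$.
    Then $1/\D_0\ge 1/(2\la^2)$, and $1/\D_{i+1}-1/\D_i\ge 1/(2\la^2)$ for $i<j$, which proves \eqref{f:decay}.
    By the chain rule,
\begin{equation}\label{f:information}
    \Inf(Z;W_j) = \D_0+\dots+\D_{j-1} \le 2\la^2\log(ej) \qquad \mbox{for } 1\le j\le Q^{45} \,.
\end{equation}

\medskip
    {\it Step 3. Counting almost periods.}
    Put
\[
    \psi=\sqrt\mu \,, \qquad d(t) = \|\psi(\cdot-t)-\psi\|_2 \,, \qquad P(r) = \{t : d(t)\le r\} \,.
\]
    Clearly, $P(r)+P(r')\subseteq P(r+r')$.
    Let $Q^{-16}\le r\le 1$ and $j=\lfloor 8\la^2/r^2\rfloor$, so that $1\le j\le Q^{45}$. Let $Z'$ be a copy of $Z$ which is conditionally independent of $Z$ given $W_j$.
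    For independent copies $\xi,\xi'$ of a random vector and any fixed vector $v$ one has $\Ex\|\xi-\xi'\|_2^2\le 2\Ex\|\xi-v\|_2^2$.
    Using this conditionally on $W_j$, and then \eqref{f:Pinsker} and \eqref{f:decay}, we get
\[
    \Ex\, d^2(Z-Z') \le 2\Ex\|\psi(\cdot-Z)-\sqrt{\mu*\pi_j}\|_2^2 \le 2\Ex\,\KL\big(\mu(\cdot-Z)\,\|\,\mu*\pi_j\big) = 2\D_j \le \frac{r^2}{2} \,.
\]
    So the event $Z-Z'\in P(r)$ has probability $p\ge 1/2$. By data processing, and splitting according to this event,
\[
    \log|S|-\Inf(Z;W_j) \le \Ent(Z|Z') \le \log 2 + p\log|P(r)| + (1-p)\log|S| \,.
\]
    Together with \eqref{f:information} this yields
\begin{equation}\label{f:P_lower}
    |P(r)| \ge \frac{|S|}{4}\,(ej)^{-4\la^2} \ge |S| \left(\frac{r}{5\la}\right)^{8\la^2} \qquad \mbox{for } Q^{-16}\le r\le 1 \,.
\end{equation}

    We also need an upper bound. If $t\in P(1)$, then $\sum_x\psi(x)\psi(x+t)\ge 1/2$, and by the Cauchy--Schwarz inequality and \eqref{f:supp} we have $(\mu\circ\mu)(t)\ge 1/(8M_*|A|)$.
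    Since $\mu\le 2\o^{-1}\mu_A*\kappa$, bound \eqref{f:energy} gives
\begin{equation}\label{f:P_upper}
    |P(1)| \le (8M_*|A|)^2 \|\mu\circ\mu\|_2^2 \le 2^{11}R^4|A|/K \le 2^{11}R^4e^\theta|S| \,.
\end{equation}

\medskip
    {\it Step 4. Construction of $T$ and $w$.}
    Put $s=\lceil\la^4\theta\rceil$ and $r=\eta/s$. Then $1/r\le\la^5\theta\le Q^{16}$.
    Recall that $\eta\ge\la^{-1/2}$, $\la\ge 10^7$ and $\log R\le\la$. By \eqref{f:P_lower} and \eqref{f:P_upper},
\[
    \log\frac{|P(sr)|}{|P(r)|} \le \log(2^{11}R^4) + \theta + 8\la^2\log(5\la^6\theta) \le \la^3\theta < (s-1)\log(1+\eta) \,.
\]
    Hence there is $1\le i<s$ with $|P((i+1)r)|\le(1+\eta)|P(ir)|$. Let
\[
    T=P(r) \,, \qquad P=P(ir) \,, \qquad \G=\{\chi : |\FF{\mu}_P(\chi)|\ge 1/2\} \,.
\]
    For $t\in T$ we have $|(P+t)\setminus P|\le\eta|P|$, whence $|\chi(t)-1||\FF{\mu}_P(\chi)|\le 2\eta$ for every $\chi$. Thus $|\chi(t)-1|\le 4\eta$ if $\chi\in\G$.

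    Consider the measure $w_0(\chi)=|\FF{\psi}(\chi)|^2/N$ on $\FF{\Gr}$. We have $d^2(t)=\sum_\chi w_0(\chi)|\chi(t)-1|^2$. Averaging over $t\in P\subseteq P(\eta)$, we find
\[
    \eta^2 \ge 2\sum_\chi w_0(\chi)\big(1-{\rm Re}\,\FF{\mu}_P(\chi)\big) \ge \sum_{\chi\notin\G} w_0(\chi) \,.
\]
    Let $w$ be obtained from $w_0$ by moving all the mass outside $\G$ to $\chi_0$. Then \eqref{f:T_chi} holds, and for all $t\in\Gr$
\begin{equation}\label{f:d_w}
    d^2(t) \le \sum_\chi w(\chi)|\chi(t)-1|^2 + 4\eta^2 \,.
\end{equation}

    Let us estimate $|T|$. By \eqref{f:P_lower} we have $|T|\ge|S|e^{-J}$, where $J=8\la^2\log(5\la^6\theta)$ and $\la\ll_\eps\log(2R\theta)$.
    If $\theta\le\log^3(3R)$, then $J\ll_\eps L(R)$. In the opposite case $\la\ll_\eps\theta^{1/3}$ and $J\le\eps\theta+O_\eps(1)$. In either case
\[
    |T| \ge \frac{|A|}{K}\, e^{-(1+\eps)\theta} \exp(-O_\eps(L(R))) \,, \qquad e^{(1+\eps)\theta}\le 16^kK^{(1+\eps)(k-1)/2} \,.
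\]
    Finally, $16^k\ll_\eps K^{\eps(k-1)/2}$, because either $K^{\eps/2}\ge 16$ or $k\le 1+\eps^{-1}\log K\ll_\eps 1$. This proves the second bound in \eqref{f:UT}.

\medskip
    {\it Step 5. Construction of $U$.}
    Put $U_0=\supp\mu$, $F=\kappa\circ U_0$ and $U=\{x : F(x)\ge 1-\eps/4\}$. We have $0\le F\le 1$ and $\|F\|_1=|U_0|$, so by \eqref{f:supp}
\[
    |U| \le (1-\eps/4)^{-1}(1-\eps/250)^{-2}M_*|A| \le (1+\eps)M_*|A| \,.
\]
    Suppose that $\sum_\chi w(\chi)|\chi(t)-1|^2\le\eta/2$. Then $\sum_{y\notin U_0}\mu(y-t)\le d^2(t)\le\eta$ by \eqref{f:d_w}. Since $\alpha*\kappa\ge(1-2\eta)\mu$, we obtain
\[
    \sum_x\alpha(x)F(x+t) = \sum_x(\alpha*\kappa)(x)\,U_0(x+t) \ge 1-3\eta \,.
\]
    By Markov's inequality the set $\{x : x+t\notin U\}$ has $\alpha$--measure at most $12\eta/\eps\le\eps/2$. As $\mu_A,\mu_B\le 2\alpha$, this gives \eqref{f:cover}.
\end{proof}

\begin{remark}\label{r:weak}
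    Bound \eqref{f:energy} was used only in \eqref{f:P_upper}. Without it we still have $|P(1)|\le 8M_*|A|$, and the proof works with $\theta+\log K$ in place of $\theta$.
    So if \eqref{f:variance} is assumed instead of the bound for $\M(A)$, then Proposition \ref{p:main} remains true with an extra factor $K^{-\eps}$ in the estimate for $|T|$.
\end{remark}

In $\F_2^n$ we can now show that almost all of $A$ lies in a set $H+\Lambda$ in which it has density about $1/M_*$.
The corresponding result of \cite[Section 3]{Sh} captures the proportion $1/(16M)$ of $A$.

\begin{corollary}\label{c:H+L}
    Let $\Gr=\F_2^n$ and suppose that \eqref{cond:standing} holds. Then there are a subspace $H$ and a set $\Lambda$ such that
\[
    |A\cap(H+\Lambda)|\ge(1-\eps)|A| \,, \qquad |H+\Lambda|\le(1+\eps)M_*|A| \,,
\]
    and
\[
    \codim(H) \le \log_2(\d^{-1}K) + (1/2+\eps)(k-1)\log_2K + O_\eps(L(M_*)) \,.
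\]
\end{corollary}
\begin{proof}
    Use Proposition \ref{p:main} with $B=A$ and with $\eps^2/4$ in place of $\eps$. Let $H$ be the annihilator of $\supp w$.
    All characters take the values $\pm1$, so $T\subseteq H$ by \eqref{f:T_chi}, and the bound for the codimension follows.
    Let $H+\Lambda$ be the union of the cosets of $H$ on which $U$ has density at least $1-\eps/4$. Its size is at most $|U|/(1-\eps/4)\le(1+\eps)M_*|A|$.
    Averaging \eqref{f:cover} over $t\in H$ gives $\frac{\eps}{4}|A\setminus(H+\Lambda)|\le\frac{\eps^2}{4}|A|$.
\end{proof}

For $k=1$ even the constant in front of the main term agrees with Example \ref{e:H+L}.

\begin{remark}\label{r:PFR}
    Let $\Gr=\F_2^n$ and $k=1$. If one is content with density $(2M_*)^{-O(1)}$, then the loss in size can be made polynomial.
    Indeed, put $\mathsf{E}(X,Y)=\|X*Y\|_2^2$. For the set $S$ of Lemma \ref{l:S} we have $\mathsf{E}(A,S)\ge|A||S|^2/(4M_*)$ and $\mathsf{E}(A,S)^2\le\mathsf{E}(A,A)\mathsf{E}(S,S)$. So $\mathsf{E}(S,S)\gg|S|^3/M_*^3$ by \eqref{f:energy}.
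    By the Balog--Szemer\'edi--Gowers theorem \cite{TV} and \cite{GGMT}, some $S'\subseteq S$ with $|S'|\ge(2M_*)^{-O(1)}|S|$ lies in a coset of a subspace $H$ with $|H|\le|S|$.
    Then $|H|\ge(2M_*)^{-O(1)}|A|/K$ and
\[
    \sum_{t\in H}(A\circ A)(t) \ge \frac{\mathsf{E}(A,S')}{|S'|} \ge (2M_*)^{-O(1)}|A||H| \,.
\]
    This argument does not reach the density $1/M$ of Theorems \ref{t:Sh} and \ref{t:main}.
\end{remark}

In the remaining examples we use the following observation. Suppose that $|U|\le C|A|$ and that $|(A+t)\cap U|\ge|A|/2$ for all $t$ in a set $T'$.
By the Cauchy--Schwarz inequality, $\sum_{t,t'\in T'}(A\circ A)(t-t')\ge|A||T'|^2/(4C)$, and hence
\begin{equation}\label{f:popular}
    |T'| \le 8C\cdot\big|\{x : (A\circ A)(x)\ge|A|/(8C)\}\big| \,.
\end{equation}

\begin{example}\label{e:Gold} (Graphs of Gold functions).
    Let $r\ge 8$ be a power of two, $q=r^3$, $H_0=\F_2^n$ and
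\[
    A=\{(x,x^{r+1}) : x\in\F_q\}\times H_0 \subseteq \F_q^2\times H_0 \,.
\]
    For $a\ne0$ the linear map $x\mapsto ax^r+a^rx$ has kernel $a\F_r$. Hence $(A\circ A)(x)=|A|/r^2$ for $x\in D\setminus H_0$, and $K\le r^2$, $\d=r^{-3}$.
    For $c\ne0$ the radical of the bilinear form attached to ${\rm Tr}(cx^{r+1})$ is given by $c^rx^{r^2}=cx$. It has at most $r$ elements, since $\gcd(r^2-1,q-1)=r-1$.
    Therefore $\M^2(A)\le rq|H_0|^2\le|A|^2/K$, and \eqref{cond:standing} holds with $M=1$, $k=2$, $\tau\le 1/r$.
    By \eqref{f:popular} with $C=3$, there are at most $24|H_0|\le 24|A|K^{-3/2}$ elements $t$ satisfying \eqref{f:cover}. So the exponent in \eqref{f:UT} is sharp for $k=2$, up to $\eps$.

    Now fix $r$ and $p,\o\in(0,1]$, and let $n\to\infty$. Form $A'$ by keeping each element of $A$ independently with probability $p$, and form $B$ by keeping each element of $A'$ with probability $\o$.
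    With high probability $A'-A'=D$ and $\FF{A'}=p\FF{A}+o(|A|)$, so $A'$ satisfies the Fourier condition with $M=1/p+o(1)$.
    At the same time $B$ has density at most $p\o+o(1)=\o/M+o(1)$ on every coset of bounded codimension.
    Since $r$ can be large, \eqref{f:main_density} cannot be improved by any constant factor.
\end{example}

\section{General case}
\label{sec:general}

In an arbitrary group the annihilator of $\supp w$ may be trivial, and we replace it by a Bohr set. For a complex number $\zeta$ of modulus one put $\|\zeta\|=|\arg\zeta|/2\pi \in [0,1/2]$. Then $4\|\zeta\|\le|\zeta-1|\le2\pi\|\zeta\|$.

\begin{definition}
    For a non--empty set $\G\subseteq\FF{\Gr}$ and $\rho>0$ the Bohr set of dimension $d=|\G|$ and radius $\rho$ is
\[
    \B(\G,\rho)=\{x\in\Gr : \|\chi(x)\|<\rho \mbox{ for all } \chi\in\G\} \,.
\]
    It is regular if $\big||\B(\G,(1+u)\rho)|-|\B(\G,\rho)|\big|\le100d|u|\,|\B(\G,\rho)|$ whenever $|u|\le1/(100d)$.
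\end{definition}

The only fact about these sets that we need is due to Bourgain, see \cite[Section 4.4]{TV}.

\begin{lemma}\label{l:regular}
    For any non--empty $\G$ and $\rho_0\in(0,1)$ there is $\rho\in[\rho_0,2\rho_0]$ such that $\B(\G,\rho)$ is regular.
\end{lemma}

Instead of applying Chang's lemma, we choose the characters at random. The resulting Bohr set has constant radius and contains all of $T$.

\begin{proposition}\label{p:Bohr}
    Suppose that \eqref{cond:standing} holds, and let $B\subseteq A$, $|B|=\o|A|>0$.
    Then there are a set $U$ with $|U|\le(1+\eps)M_*|A|$ and a regular Bohr set $\B_*$ of radius at least $\eps^2/500$ such that \eqref{f:cover} holds for all $t\in\B_*$, and
\[
    \dim(\B_*)\ll_\eps\log(\d^{-1}K^k)+L(M_*/\o) \,, \qquad
    |\B_*|\ge\frac{|A|\exp(-O_\eps(L(M_*/\o)))}{K^{1+(1/2+\eps)(k-1)}} \,.
\]
\end{proposition}
\begin{proof}
    Take $\eta,U,T,w$ from Proposition \ref{p:main}, and put
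\[
    d_w(x)=\Big(\sum_\chi w(\chi)|\chi(x)-1|^2\Big)^{1/2} \,.
\]
    This function is even and subadditive, and $d_w\le4\eta$ on $T$.
    Call $x$ {\it bad} if $d_w(x)>33\eta$. For such $x$ the characters with $|\chi(x)-1|\ge32\eta$ have $w$--measure at least $(33^2-32^2)\eta^2/4\ge\eta^2$, and each of them has $\|\chi(x)\|>5\eta$.

    Let $\G$ consist of $j=\lceil\eta^{-2}\log(2N/|T|)\rceil$ characters sampled independently from $w$.
    The expected number of bad elements in $\B(\G,5\eta)$ is at most $Ne^{-\eta^2j}<|T|$. Fix $\G$ for which this number is less than $|T|$.
    By Lemma \ref{l:regular} there is $\rho\in[2\eta,4\eta]$ such that $\B_*=\B(\G,\rho)$ is regular.

    By \eqref{f:T_chi} we have $\|\chi(t)\|\le\eta$ for $t\in T$ and $\chi\in\G$. Hence $T\subseteq\B_*$, and both required bounds follow from \eqref{f:UT}.
    If $t\in\B_*$, then $t+T\subseteq\B(\G,5\eta)$, so some element of $t+T$ is not bad. Consequently $d_w(t)\le37\eta$.
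    As $\eta\le1/4000$, we get $d_w^2(t)\le\eta/2$, and \eqref{f:cover} holds.
\end{proof}

\noindent{\it Proof of Theorem \ref{t:main}.}
If $\M^2(A)\le M|A|^2/K$, then Proposition \ref{p:Bohr} applies. It gives \eqref{f:main_dim} and \eqref{f:main_size}, since $M_*\le M/\eps$. As $\B_*=-\B_*$, we have
\[
    \sum_{z\in U}|B\cap(\B_*+z)| = \sum_{t\in\B_*}|(B+t)\cap U| \ge (1-\eps)\,\o|A||\B_*| \,.
\]
Dividing by $|U|\le(1+\eps)M|A|/(1-K\d)$, we obtain \eqref{f:main_density} for some $z\in U$.
\hfill$\Box$

\bigskip

When $M_*<2$ the Bohr set lies inside the difference set. For fixed $\eps$ the next corollary strengthens a result of \cite[Section 4]{Sh}, where the condition $100K^2\d\le\eps$ is imposed.

\begin{corollary}\label{c:2-eps}
    Let $\eps\in(0,1/2]$, $K\d\le1-\eps$ and $K^{1+1/k}\d\le1$, where $k$ is a positive integer. Then either
\[
    \M^2(A)>(2-\eps)(1-K\d)\cdot\frac{|A|^2}{K} \,,
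\]
    or $A-A$ contains a regular Bohr set $\B_*$ with
\[
    \dim(\B_*)\ll_\eps\log(\d^{-1}K^k) \,, \qquad |\B_*|\gg_\eps|A|K^{-1-(1/2+\eps)(k-1)} \,.
\]
\end{corollary}
\begin{proof}
    Suppose that the first alternative fails. Use Proposition \ref{p:Bohr} with $B=A$, $M_*=2-\eps$ and with $\eps/8$ in place of $\eps$. Then $|U|\le(2-3\eps/4)|A|$, and for $t\in\B_*$
\[
    |A\cap(A+t)| \ge |A\cap U|+|(A+t)\cap U|-|U| \ge \eps|A|/2 > 0 \,.
\]
\end{proof}

Our last example shows that the exponent of $K$ in Proposition \ref{p:Bohr} has to grow linearly in $k$ if only \eqref{f:variance} is assumed, as in Remark \ref{r:weak}.

\begin{example}\label{e:matrices}
    Let $n$ be large, $m=2^{n-1}+1$, and let $\{u_1,\dots,u_m\}$ be a Singer difference set in the cyclic group $\Gr_0$ of order $m^2-m+1$. Thus each non--zero element of $\Gr_0$ is uniquely of the form $u_i-u_j$.
    Let $V$ be the space of symmetric $n\times n$ matrices over $\F_2$. Choose distinct non--zero $v_1,\dots,v_m\in\F_2^n$ and put
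\[
    H_i=\{X\in V : Xv_i=0\} \,, \qquad A=\bigcup_{i=1}^m\{u_i\}\times H_i\subseteq\Gr_0\times V \,.
\]
    Then $|V|/2\le|A|\le|V|$. Identify the dual of $V$ with the space of homogeneous quadratic polynomials. The annihilator of $H_i$ consists of the multiples of the linear form $v_i$.
    By unique factorization $H_i+H_j$ has index two for $i\ne j$, and $|\FF{\mu}_A(\chi)|\le2/m$ whenever $\chi$ is non--trivial on $V$.
    In particular, $D$ has density $1/2$ on all cosets of $V$ except possibly $V$ itself. So $\tau=1/2+o(1)$, and both $\log K$ and the least admissible $k$ are of order $n$. By Parseval's identity,
\[
    \|D*\mu_A-\tau\|_2^2 \le 4m^{-2}|D|+\|D*\mu_V-\tau\|_2^2 \le 5|V| \le 10|A| \,.
\]
    Hence \eqref{f:variance} holds with $M_*=50$.
    However, $(A\circ A)(u,X)\le|A|/m$ for $u\ne0$, and $(A\circ A)(0,X)\le2^{1-{\rm rank}\,X}|A|$.
    There are $2^{O(n)}$ matrices of bounded rank, while $|V|=2^{n(n+1)/2}$.
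    By \eqref{f:popular}, at most $2^{O(n)}=|A|K^{-\Omega(k)}$ elements $t$ satisfy \eqref{f:cover}.
\end{example}

In this example the characters trivial on $V$ give $\M^2(A)\gg|A|^2/\sqrt K$. So it does not settle the following question.

\begin{problem}\label{pr}
    Let $K\d\le1/2$ and $\M^2(A)\le M|A|^2/K$, where $1\le M\le K$. Must $A$ have density $\gg1/M$ on a translate of a Bohr set of dimension $O(\log(1/\d))$ and size at least $\d^{O(1)}N$?
    Theorem \ref{t:main} gives a positive answer if $K^{1+c}\d\le1$ for a fixed $c>0$ and $L(M)\ll\log(1/\d)$.
    In the remaining cases it gives dimension $O(\log(1/\d)+\log^2K+L(M))$.
\end{problem}

\end{document}
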